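# Hilbert's thirteenth problem for holonomic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n ≥ 2 we show that an explicit hyperelliptic integral depending on n parameters is not a finite superposition of holomorphic, or of C^∞, functions of fewer than n variables. This remains true if algebraic functions of any number of variables and implicit definitions are allowed. For solutions of completely reducible holonomic systems we give a necessary and sufficient condition for being a superposition of holomorphic functions of r variables. We also show that Legendre's incomplete elliptic integral, Jacobi's sn and the theta function are not superpositions of functions of one variable and algebraic functions.

## 1. Introduction

### The problem

Hilbert's thirteenth problem [2] asks for a proof that a specific, classically defined function cannot be built from functions of fewer variables. We treat this question for *holonomic* functions, those whose partial derivatives span a finite-dimensional space over ℂ(x₁,…,xₙ). This class contains the algebraic functions, the periods of algebraic families, and the Appell and Lauricella hypergeometric functions.

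We work in either of two settings. In the *holomorphic setting*, "function" means a germ of a holomorphic function of complex variables. In the *smooth setting*, it means a germ of a real C^∞ function of real variables. An *algebraic function* is an analytic germ that is algebraic over the rational functions.

**Definition.** Let r ≥ 1. The *r-superpositions* form the smallest class of functions that contains the coordinates and is closed under substitution into

* arbitrary functions of r variables, and
* algebraic functions of any number of variables.

A function y(x) is *r-representable at a* if it is a component of a solution w(x) = (w₁,…,w_m) of a system F₁(x,w) = … = F_m(x,w) = 0. Here the Fᵢ must be r-superpositions at (a,w(a)), and det(∂Fᵢ/∂wⱼ) must be nonzero there.

Every r-superposition is r-representable, and representability at a is an open condition on a. Representable functions are closed under composition, partial differentiation and the solution of nondegenerate equations. To see this, concatenate the defining systems and use Cramer's rule.

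The problem is whether, for each n ≥ 2, some holonomic function of n variables fails to be an (n−1)-superposition.

### Previous results

By Kolmogorov and Arnold [3], continuous functions of one variable and addition generate all continuous functions on a cube. For analytic and smooth functions, counting arguments of Hilbert and Vitushkin show that non-superpositions exist (see [4]).

Ostrowski [5] gave the classical explicit example: Σ xʲ/jˢ is not a holomorphic 1-superposition. The reason is that it satisfies no algebraic partial differential equation.

In Beloshapka's theory of analytic complexity [6], Stepanova [7] constructed differentially algebraic functions of two variables of *infinite complexity*. These are not obtainable from analytic functions of one variable and addition. Recently Beloshapka [8] determined when all solutions of a scalar constant-coefficient linear system are superpositions of functions of r variables. When this fails, a dense G_δ set of entire solutions consists of non-superpositions. Those systems are never holonomic, since holonomic constant-coefficient systems have only exponential polynomials as solutions.

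For hypergeometric functions, Sadykov [9], Krasikov [10] and Beloshapka [11] computed or bounded finite complexities and classified solutions of low complexity. To my knowledge, no holonomic function was known to have infinite complexity, even for n = 2 and with neither algebraic functions nor implicit definitions allowed. Ostrowski's method cannot apply, because a holonomic function and all its derivatives generate a field of finite transcendence degree.

### New results

For n ≥ 2, put ε = 0 if n is odd and ε = 1 if n is even. For |xᵢ| < 1 define

$$H_n(x)=\int_0^1\frac{dt}{\sqrt{t(1-t)(1+t)^{\varepsilon}(1-x_1t)\cdots(1-x_nt)}}.$$

For odd n this is π times Lauricella's F_D(½; ½,…,½; 1; x).

**Theorem A.** *In either setting, the holonomic function Hₙ is not (n−1)-representable at any point.*

For example, the genus two period H₃ is a function of three variables that is nowhere a superposition of C^∞ functions of two variables.

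The next theorem says that arbitrary functions, nesting and implicit equations give no more than a single layer of holonomic functions with algebraic arguments.

**Theorem B.** *Let Y be a local fundamental matrix of an integrable system ∂ᵢY = AᵢY over ℂ(x) that is a direct sum of irreducible systems. Let y belong to the field generated over ℂ(x) by the entries of Y. The following are equivalent.*

1. *At some point, y is r-representable in the holomorphic setting.*
2. *On some open set, y is algebraic over ℂ(x, Φ₁(q¹(x)),…,Φ_s(qˢ(x))), where each qʲ is a tuple of at most r algebraic functions and each Φⱼ is holonomic.*

*Condition 2 also holds if y is r-representable at some point in the smooth setting.*

The method also applies to some functions outside the scope of Theorem B.

**Theorem C.** *In either setting, none of the following functions of two variables is 1-representable at any point:*

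$$F(x,\lambda)=\int_0^x\frac{dt}{\sqrt{(1-t^2)(1-\lambda t^2)}},\qquad \operatorname{sn}(z,\lambda),\qquad \vartheta(v,t)=\sum_{j\in\mathbb Z}e^{-j^2t}\cos 2jv .$$

In the smooth setting we take |x| < 1, 0 < λ < 1 and t > 0. Since F = x·F₁(½; ½,½; 3/2; x², λx²), this Appell function has infinite complexity too.

These results say nothing about Hilbert's original algebraic function, the root of the septic (see [12]). Our invariant is the Lie algebra of the Galois group, which is zero for an algebraic function.

### Method

The plan resembles that of Srinivasan's study of liouvillian towers [1]. He first isolates a single step of the tower, the one at which linear disjointness from a given field fails. He then compares coefficients in a compositum of two fields, turning a linear differential equation over one field into a linear differential equation with a solution in the other [1, Lemma 2.1].

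We carry out analogous steps for towers that adjoin *arbitrary* functions of r arguments u. The second field is the field M_u of all functions of u, and Lemma 5 is the analogue of Srinivasan's lemma. A single step is isolated by a new device: the infinitesimal symmetries that do not deform any function of u form a Lie *ideal* (Lemma 2).

Derivations that respect given functions go back to Ax [13]; see [14] for their use with implicit definitions. The connection form of §4 is used as in [15]. The commutator argument in Lemma 4 is of Goursat–Kolchin type [16]. No result of these papers is assumed.

## 2. Infinitesimal symmetries

Fix a point a. Taylor expansion sends functions at a to ℂ[[x−a]], compatibly with derivatives and composition. It is injective on analytic germs, which we identify with their series.

Let 𝒰 be a differential closure of the fraction field of ℂ[[x−a]], with its commuting derivations ∂₁,…,∂ₙ. We use the following standard properties [17].

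* The field 𝒰 is algebraically closed and its field of constants is ℂ.
* A finite system of differential polynomial equations and inequations over 𝒰 has a solution in 𝒰 if it has one in some differential extension field.

Put K = ℂ(x), and let K̄ be its algebraic closure in 𝒰. Define the complex Lie algebra

$$\mathfrak L=\{\delta\in\operatorname{Der}_K(\mathcal U):[\delta,\partial_i]=0\text{ for all }i\}.$$

Its elements kill K̄.

Let Ω = Ω_{𝒰/ℂ} be the space of Kähler differentials, and write ⟨η,δ⟩ for its pairing with derivations. For a subfield M ⊃ ℂ, let 𝒰dM be the span of the dg with g ∈ M. In characteristic zero, dg ∈ 𝒰dM if and only if g is algebraic over M.

The ring 𝒟 = 𝒰[∂₁,…,∂ₙ] of differential operators is left noetherian. It acts on Ω by

$$\partial_i\cdot(f\,dg)=(\partial_if)\,dg+f\,d(\partial_ig).$$

Let Ω⁰ be the set of η with ⟨η,∂ᵢ⟩ = 0 for all i. Then Ω = Ω⁰ ⊕ ⨁ 𝒰dxᵢ as 𝒟-modules. Hence Ω⁰ ≅ Ω_{𝒰/K}, and the pairing identifies 𝔏 with Hom_𝒟(Ω⁰,𝒰).

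**Lemma 1.**

*(a) Let K ⊂ P ⊂ 𝒰 be a differential subfield. Every K-derivation of P commuting with the ∂ᵢ extends to an element of 𝔏.*

*(b) Let Θ ⊂ Ω⁰ be a 𝒟-submodule. If η ∈ Ω⁰ is killed by every δ ∈ 𝔏 that kills Θ, then η ∈ Θ.*

*Proof.* For any 𝒟-module W, the symmetric algebra Sym_𝒰(W) is a polynomial ring over 𝒰 to which the ∂ᵢ extend as commuting derivations.

We first show, by Baer's criterion, that 𝒰 is an injective 𝒟-module. Let I be a left ideal and μ: I → 𝒰 a 𝒟-linear map. Put

$$W=(\mathcal D\oplus\mathcal U)/\{(L,-\mu(L)):L\in I\}.$$

Let t and e be the classes of (1,0) and (0,1). Then e ≠ 0, ∂ᵢe = 0, and Lt = μ(L)e for L ∈ I. So Sym(W)/(e−1) is a differential domain containing 𝒰 in which the equations Lt = μ(L) have a solution. Since I is finitely generated, they have a solution in 𝒰. This solution extends μ to 𝒟.

(a) The given derivation defines a 𝒟-linear map 𝒰 ⊗_P Ω_{P/K} → 𝒰. Its source is a submodule of Ω_{𝒰/K}, so the map extends by injectivity.

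(b) Suppose the class η̄ of η in Ω⁰/Θ is nonzero. The system t ≠ 0, Lt = 0 for L ∈ Ann(η̄), has a solution in Sym(𝒟η̄), and hence in 𝒰. This gives a 𝒟-linear map 𝒟η̄ → 𝒰 that is nonzero on η̄. Extending it to Ω⁰/Θ gives δ ∈ 𝔏 that kills Θ but not η. ∎

## 3. The ideal attached to a tuple of arguments

Write ∇g = (∂₁g,…,∂ₙg). For a finite tuple u = (uⱼ) in 𝒰, put

$$M_u=\{g\in\mathcal U:\nabla g\in\textstyle\sum_j\mathcal U\,\nabla u_j\}.$$

This is the field of "all functions of u". Differentiating minimal polynomials shows that it is algebraically closed.

Call a derivation Σvᵢ∂ᵢ with vᵢ ∈ 𝒰 a *vector field*. Define

$$\mathfrak k_u=\{\delta\in\mathfrak L:\ \delta\text{ agrees on }M_u\text{ with some vector field}\}.$$

This set depends only on M_u.

**Lemma 2.**

*(a) 𝔨_u is an ideal of 𝔏.*

*(b) If η ∈ Ω⁰ is killed by 𝔨_u, then η ∈ 𝒰dM_u.*

*Proof.* Passing to a subtuple, assume that the ∇uⱼ are linearly independent. For g ∈ M_u, define gⱼ by ∇g = Σgⱼ∇uⱼ. Since the ∂ᵢ commute, Σ∇gⱼ ∧ ∇uⱼ = 0. Cartan's lemma gives gⱼ ∈ M_u and g_{jl} = g_{lj}, where g_{jl} = (gⱼ)_l.

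Put θ_g = dg − Σgⱼduⱼ ∈ Ω⁰. Let Θ ⊂ 𝒰dM_u be the 𝒰-span of these forms. Substituting ∂ᵢg = Σg_l∂ᵢu_l and ∂ᵢgⱼ = Σg_{jl}∂ᵢu_l, we find

$$\partial_i\cdot\theta_g=\sum_l(\partial_iu_l)\,\theta_{g_l}.\tag{1}$$

Thus Θ is a 𝒟-submodule.

An element δ ∈ 𝔏 lies in 𝔨_u if and only if it kills Θ. Indeed, vector fields kill Θ, and θ_g involves only differentials of elements of M_u. Conversely, if δ kills Θ, then it agrees on M_u with any vector field v satisfying v(uⱼ) = δuⱼ for all j. Such a v exists because the ∇uⱼ are independent. Part (b) now follows from Lemma 1(b).

For δ ∈ 𝔏 and g ∈ M_u, put

$$\delta^u g=\langle\theta_g,\delta\rangle=\delta g-\sum_jg_j\,\delta u_j .$$

By (1), ∇(δᵘg) = Σδᵘ(g_l)∇u_l. So δᵘ maps M_u into itself, and (δᵘg)_l = δᵘ(g_l).

Let δ, ξ ∈ 𝔏. Applying δ to ξg = ξᵘg + Σgⱼξuⱼ gives

$$\delta\xi g=\delta^u\xi^ug+\Big(\sum_j\xi^u(g_j)\,\delta u_j+\sum_j\delta^u(g_j)\,\xi u_j+\sum_{j,l}g_{jl}\,\delta u_l\,\xi u_j\Big)+\sum_jg_j\,\delta\xi u_j .$$

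The expression in parentheses is symmetric in δ and ξ. Therefore [δ,ξ]ᵘ = [δᵘ,ξᵘ]. So δ ↦ δᵘ is a homomorphism of Lie algebras, and 𝔨_u is its kernel. ∎

**Lemma 3.** *If y is r-representable at a, in either setting, then there are r-tuples u¹,…,uˢ in 𝒰 such that ⋂ᵢ𝔨_{uⁱ} kills the Taylor series of y.*

*Proof.* Let F(x,w) = 0 be a defining system, and write z = (x,w). For a function g(z), let g̃ be the Taylor series of g(x,w(x)) at a. Say that δ ∈ 𝔏 *respects* g if

$$\delta\tilde g=\sum_l\widetilde{(\partial g/\partial z_l)}\;\delta\tilde z_l .$$

Every δ respects the coordinates.

Consider a substitution g = f(h₁,…,h_p) used in building the Fᵢ. Let cⱼ be the Taylor series of (∂ⱼf)(h₁,…,h_p) along (x,w(x)). If δ respects all the hⱼ, then it respects g provided that

$$\delta\tilde g=\sum_jc_j\,\delta\tilde h_j.\tag{2}$$

Suppose f is an arbitrary function of p = r variables, and put u = (h̃₁,…,h̃_r). The chain rule gives ∇g̃ = Σcⱼ∇h̃ⱼ. Thus g̃ ∈ M_u, and (2) holds with any vector field in place of δ. Hence (2) holds for all δ ∈ 𝔨_u.

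Suppose f is algebraic. Then (2) holds for every δ. Indeed, as functions of f, both sides are derivations from the ring of algebraic power series at the relevant point to 𝒰, and they agree on polynomials. That ring is the henselization of the local ring of affine space [19, Ch. 8]. It is therefore formally unramified over the polynomial ring, so the two derivations coincide.

Let u¹,…,uˢ be the tuples arising from substitutions of the first kind. Any δ ∈ ⋂𝔨_{uⁱ} respects all the Fᵢ. Since F̃ᵢ = 0 and δx = 0, we get

$$\sum_j\widetilde{(\partial F_i/\partial w_j)}\,\delta\tilde w_j=0\qquad(1\le i\le m).$$

The determinant of this system has nonzero constant term. So δw̃ⱼ = 0 for all j. ∎

## 4. Isolating one step and descending the equation

Let Y ∈ GL_ℓ(𝒰) satisfy ∂ᵢY = AᵢY, where the Aᵢ have entries in K̄. Then P = K̄(Y) is a Picard–Vessiot extension of K̄, with a connected Galois group G.

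We use standard Picard–Vessiot theory [18, Ch. 1 and Appendix D]. Besides the Galois correspondence, we need two facts:

* The Lie algebra 𝔤 of G is the algebra of K̄-derivations of P commuting with the ∂ᵢ.
* The fixed field of a closed normal subgroup is again a Picard–Vessiot extension.

For δ ∈ 𝔏, the matrix Y⁻¹δY is constant, so δ preserves P. By Lemma 1(a), restriction is a **surjective** homomorphism ρ: 𝔏 → 𝔤. Below, "simple" includes "nonabelian".

**Lemma 4.** *Let y ∈ P be the Taylor series of an r-representable function. Let 𝔰 be a simple ideal of 𝔤 that does not kill y. Then [ρ(𝔨_u),𝔰] = 0 for some r-tuple u.*

*Proof.* Take u¹,…,uˢ from Lemma 3; we may assume s ≥ 1. Each 𝔞ᵢ = ρ(𝔨_{uⁱ}) is an ideal of 𝔤. Since 𝔰 is simple, either [𝔞ᵢ,𝔰] = 0 or 𝔰 ⊂ 𝔞ᵢ.

Suppose that 𝔰 ⊂ 𝔞ᵢ for every i. We have [𝔰,𝔰] = 𝔰, and a bracket of ideals lies in their intersection. Hence

$$\mathfrak s\subset[\mathfrak a_1,[\mathfrak a_2,\dots,\mathfrak a_s]]=\rho\big([\mathfrak k_{u^1},[\mathfrak k_{u^2},\dots,\mathfrak k_{u^s}]]\big)\subset\rho\Big(\bigcap_i\mathfrak k_{u^i}\Big).$$

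Then 𝔰 kills y, a contradiction. ∎

The tuple u may be highly transcendental. The next lemma replaces it by a tuple of algebraic functions. Put

$$A=\sum A_i\,dx_i,\qquad\omega=Y^{-1}(dY-AY).$$

The entries of ω lie in Ω⁰, and ⟨ω,δ⟩ = Y⁻¹δY for δ ∈ 𝔏. Integrability says that dA = A∧A. Differentiating dY = AY + Yω therefore gives

$$d\omega=-\omega\wedge\omega.\tag{3}$$

**Lemma 5.** *Suppose that 𝔨_u kills the entries of Y, where u is an r-tuple.*

*(a) The entries of ω lie in 𝒰dM_u.*

*(b) There are algebraically independent q₁,…,q_p ∈ K̄ with p ≤ r, matrices Bⱼ with entries algebraic over ℂ(q), and Q ∈ GL_ℓ(K̄), such that*

$$dQ=AQ-Q\sum_jB_j\,dq_j.\tag{4}$$

*Proof.* Part (a) is Lemma 2(b). We prove (b), writing M = M_u.

*Step 1: Y is algebraic over the compositum M(x).* By (a), the entries of dY = AY + Yω lie in 𝒰dM + Σ𝒰dxᵢ. So they are differentials of elements algebraic over M(x).

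Let e be the transcendence degree of M(x) over M. The vector fields killing u form a space of dimension at least n−r. They kill M and are determined by their values on x. Hence e ≥ n−r. Put p = n−e ≤ r.

*Step 2: comparison of coefficients.* Choose a transcendence basis (t_α) of M over ℂ, and complete it by elements (s_β) to a transcendence basis of 𝒰. By (a), ω is a finite sum ΣC_α dt_α.

The right side of (3) contains no term ds_β∧dt_α. On the left side, the coefficient of this term is ∂C_α/∂s_β. So all these derivatives vanish, and the entries of C_α are algebraic over ℂ((t_α)_α), the field generated by the t_α. They therefore lie in M. Thus ω is defined over M.

*Step 3: specialization.* Choose a finitely generated subfield M₀ ⊂ M over ℂ such that

* ω is defined over M₀,
* Y is algebraic over M₀(x), and
* M₀(x) has transcendence degree e over M₀.

Let K₁ be the finite extension of K generated by the entries of the Aᵢ. Choose smooth irreducible complex varieties X₁, T, W with function fields K₁, M₀, M₀K₁(Y), respectively. Then dim W = dim T + e.

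After shrinking these varieties, the field inclusions give smooth morphisms π: W → X₁ and σ: W → T. Since M₀K₁(Y) is finite over M₀K₁, we may assume ker dπ ∩ ker dσ = 0 everywhere. We may also assume that A is regular on X₁, that ω is regular on T, and that Y and Y⁻¹ are regular on W. On W we have

$$dY=(\pi^*A)\,Y+Y\,(\sigma^*\omega).\tag{5}$$

Fix b ∈ W. At b, the space dσ(ker dπ) has dimension dim W − n = dim T − p. Choose a smooth irreducible locally closed subvariety T′ ⊂ T of dimension p through σ(b), whose tangent space is complementary to this space.

Let W′ be the component of σ⁻¹(T′) through b. It is smooth of dimension p+e = n and dominates T′. Its tangent space at b meets ker dπ trivially. So W′ → X₁ is étale at b, and ℂ(W′) embeds in K̄ over K₁.

Let Q be the restriction of Y to W′, and let q be a transcendence basis of ℂ(T′). Write the restriction of ω to T′ as −ΣBⱼdqⱼ. Restricting (5) to W′ gives (4). ∎

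**Analytic meaning of (4).** The matrix Z = Q⁻¹Y satisfies ∂ᵢZ = Σⱼ(∂ᵢqⱼ)BⱼZ.

Suppose that the entries of Y are algebraic over a differential field of meromorphic functions on a ball, containing K. A finite extension of such a field embeds over it into the meromorphic functions on some smaller ball. This follows from the primitive element theorem and the implicit function theorem, and the embedding automatically respects derivations.

We may thus regard Y, Q, q and the Bⱼ as holomorphic on a small ball on which q is a submersion. Then Z is locally constant on the fibres of q, so locally

$$Y(x)=Q(x)\,\Phi(q(x)),\qquad \partial\Phi/\partial q_j=B_j\Phi.\tag{6}$$

Since the Bⱼ are algebraic, the entries of Φ are holonomic functions of p ≤ r variables.

## 5. Proof of Theorem B

Assume condition 2. Near a point where y is a simple root of its minimal polynomial, y is an algebraic function of x and the Φⱼ(qʲ). It is therefore an r-superposition there, which gives condition 1.

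Conversely, suppose that y is r-representable at a, in either setting. Moving a slightly, we may assume that the system is regular at a and that y is holomorphic there.

The Galois group over K has a faithful completely reducible representation. So its identity component G = Gal(P/K̄) is reductive. Write

$$\mathfrak g=\mathfrak z\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_t,$$

with 𝔷 central and the 𝔰ⱼ simple. Let Gⱼ be the kernel of the adjoint action of G on 𝔰ⱼ. Its fixed field is a Picard–Vessiot extension K̄(Yⱼ). Since G/[G,G] is a torus, the fixed field of [G,G] is generated over K̄ by nonzero elements e₁,…,e_c with ∂ᵢe_l/e_l ∈ K̄.

Let J be the set of j for which 𝔰ⱼ does not kill y, and put

$$P_0=\bar K(e_1,\dots,e_c,\;Y_j:j\in J).$$

The group Gal(P/P₀) has Lie algebra ⨁_{j∉J}𝔰ⱼ, which kills y. Hence y is algebraic over P₀.

For j ∈ J, Lemma 4 gives an r-tuple u with ρ(𝔨_u) ⊂ Lie Gⱼ. Thus 𝔨_u kills Yⱼ. By Lemma 5, Yⱼ has the form (6).

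It remains to treat each e = e_l. The form α = Σ(∂ᵢe/e)dxᵢ is a closed rational 1-form on a variety whose function field is finite over K. By the theory of generalized Albanese varieties [20], every such form is h*η, where h is a rational map to a commutative algebraic group Γ and η is an invariant form on Γ.

Choose smooth algebraic curves Γ₁,…,Γ_m through 0 whose tangent vectors form a basis of Lie Γ. The sum map ∏Γⱼ → Γ is étale at the origin. So near a general point b we have h(x) = h(b) + Σpⱼ(x), with algebraic maps pⱼ into Γⱼ. Hence

$$\alpha=\sum_jp_j^*\eta=\sum_j\beta_j(q_j)\,dq_j,$$

where the qⱼ are algebraic functions of x and the βⱼ are algebraic functions of one variable. So e is a constant times ∏ⱼ exp∫βⱼ(qⱼ)dqⱼ. Each factor is a holonomic function of the single argument qⱼ.

Only finitely many elements algebraic over K(Y) have been used, so all of them can be realized on one ball. This proves condition 2. ∎

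## 6. Proof of Theorem A

Let f_x(t) be the polynomial under the square root in Hₙ. Its degree is n+2+ε = 2g+1, with g ≥ 2. Let X ⊂ ℂⁿ be the Zariski open set where it has 2g+1 distinct roots. For x ∈ X, let C_x be the genus g curve s² = f_x(t).

The periods of the forms tⁱdt/s, for 0 ≤ i < 2g, form a fundamental matrix Y of the Gauss–Manin system, which is defined over K. The function 2Hₙ is a period of dt/s, so Hₙ is holonomic. The system has regular singularities, so its Galois group is the Zariski closure of its monodromy group [21], [18].

**The Galois group is Sp_{2g}.** This is classical, and we recall the proof. Monodromy preserves the intersection form.

Fix x₂,…,xₙ. Join the root 1/x₁ to the other 2g roots by arcs that leave it in distinct directions and are otherwise disjoint. Their preimages are cycles γ₁,…,γ_{2g} with γᵢ·γⱼ = ±1 for i ≠ j. Modulo 2, their intersection matrix is its own inverse. So they form a basis of H = H₁(C_x,ℂ).

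By the Picard–Lefschetz formula, moving 1/x₁ along the i-th arc and around its endpoint acts, up to sign, as the square of the transvection in γᵢ. Identify 𝔰𝔭(H) with Sym²H. Taking logarithms shows that 𝔤 contains every γᵢ². The bracket of γᵢ² and γⱼ² is a nonzero multiple of γᵢγⱼ for i ≠ j. Hence 𝔤 = 𝔰𝔭(H), which is simple.

**Hₙ is transcendental.** The map γ ↦ ∫_γ dt/s, from H to germs of functions, is nonzero and commutes with monodromy. It is injective because H is irreducible. If Hₙ were algebraic, a subgroup of finite index in the monodromy group would fix a nonzero vector. This is impossible, since such a subgroup is still Zariski dense in Sp_{2g}. So 𝔤 does not kill Hₙ.

**Conclusion.** Suppose that Hₙ is (n−1)-representable at a point, which we may take in X. By Lemma 4, ρ(𝔨_u) = 0 for some (n−1)-tuple u. Lemma 5 then gives (4) with p < n.

Choose a smooth variety X′, étale over X, on which Q, Q⁻¹, q and the Bⱼ are regular and q is a submersion. A nonempty fibre of q has dimension n−p > 0. It therefore contains a smooth connected locally closed algebraic curve S.

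On S, equation (4) reads dQ = AQ. So the Gauss–Manin system has trivial monodromy on S, and the period map from S to Siegel space is single-valued. Siegel space is biholomorphic to a bounded domain, and bounded holomorphic functions on S are constant. So the period map is constant. By Torelli's theorem, all the curves C_x over S are isomorphic.

A hyperelliptic curve of genus at least 2 determines its branch set up to a Möbius transformation. Only finitely many Möbius images of a given finite set contain 0, 1 and ∞. The branch set of C_x contains these three points and all the 1/xᵢ. So each isomorphism class occurs for only finitely many x ∈ X.

Thus S has finite image in X. This contradicts the fact that X′ → X is étale. ∎

## 7. Proof of Theorem C

Here K = ℂ(x,λ). Let

$$L=\lambda(1-\lambda)\partial_\lambda^2+(1-2\lambda)\partial_\lambda-\tfrac14,\qquad V=\{g\in\mathcal U:\partial_xg=0,\ Lg=0\}.$$

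The space V is two-dimensional over ℂ and is spanned by the complete elliptic integrals of the first kind. The Galois group of L is SL(V), since the monodromy is generated by two noncommuting unipotent matrices.

Differentiation under the integral sign gives Legendre's identity

$$LF=-\frac{x\sqrt{1-x^2}}{4(1-\lambda x^2)^{3/2}}.$$

Thus, for any branch of F, both ∂ₓF and LF lie in K̄. It follows that

$$\delta F\in V\quad\text{for all }\delta\in\mathfrak L.\tag{7}$$

We have M_λ = ker ∂ₓ ⊃ V. Since every δ ∈ 𝔏 kills λ, the ideal 𝔨_λ consists exactly of the δ ∈ 𝔏 that kill M_λ.

**Step 1: some δ₀ ∈ 𝔨_λ has δ₀F ≠ 0.** Suppose not. Lemma 2(b), applied to dF − (∂ₓF)dx − (∂_λF)dλ, shows that F is algebraic over M_λ(x).

Consider the elliptic curve s² = (1−x²)(1−λx²) over M_λ. Its nonzero regular differential dx/s then becomes exact on a finite cover. This is impossible, because a function with regular differential on a complete curve has no poles and is constant.

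**Step 2: if u ∈ 𝒰 and λ ∉ M_u, then 𝔨_u acts on V through all of 𝔰𝔩(V).** Let Y be the Wronskian matrix of a basis of V. It satisfies ∂ₓY = 0 and ∂_λY = A₀(λ)Y, where A₀ is the companion matrix of L. The ideal ρ(𝔨_u) is either 0 or 𝔰𝔩(V).

Suppose that it is 0. By Lemma 5(a), the entries of dY − A₀Y dλ lie in 𝒰dM_u. So Y is algebraic over M_u(λ).

Since M_u is algebraically closed, λ is transcendental over it. Choose a derivation D of 𝒰 with D(M_u) = 0 and Dλ = 1. Pairing with D gives DY = A₀Y. Embed the algebraic closure of M_u(λ) in the field of Puiseux series in λ over M_u, where D becomes d/dλ. We obtain two M_u-linearly independent Puiseux solutions of L.

However, L(cλᵉ + …) = ce²λ^{e−1} + …, where the dots denote terms of higher order. So every nonzero Puiseux solution has order 0. The solution space therefore has dimension at most one, a contradiction.

**Step 3: F is not 1-representable.** Suppose that it is, and take elements u¹,…,uˢ from Lemma 3. If λ ∈ M_{uⁱ}, then M_{uⁱ} = M_λ and so 𝔨_{uⁱ} = 𝔨_λ. Discard these uⁱ and renumber. Then

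$$\mathfrak k_\lambda\cap\mathfrak k_{u^1}\cap\dots\cap\mathfrak k_{u^s}\ \text{ kills }F,\tag{8}$$

and Step 2 applies to every remaining uⁱ.

Starting from δ₀, we construct δᵢ ∈ 𝔨_λ ∩ 𝔨_{u¹} ∩ … ∩ 𝔨_{uⁱ} with δᵢF ≠ 0. By (7), δ_{i−1}F is a nonzero vector of V. By Step 2, some ξ ∈ 𝔨_{uⁱ} satisfies ξ(δ_{i−1}F) ≠ 0.

Put δᵢ = [ξ,δ_{i−1}]. It lies in the required intersection by Lemma 2(a). Since ξF ∈ V and δ_{i−1} kills V,

$$\delta_iF=\xi(\delta_{i-1}F)-\delta_{i-1}(\xi F)=\xi(\delta_{i-1}F)\neq0 .$$

For i = s this contradicts (8).

**Step 4: sn and ϑ.** Near a general point, a branch of F is defined by the nondegenerate equation sn(F,λ) = x. So sn is not 1-representable.

Jacobi's formula for the derivative of his zeta function [22, Ch. XXII] reads

$$\partial_v^2\log\vartheta(v+\tfrac\pi2,t)=\Big(\frac{2\mathbf K}{\pi}\Big)^2\Big(1-\frac{\mathbf E}{\mathbf K}-\lambda\operatorname{sn}^2\big(2\mathbf Kv/\pi,\lambda\big)\Big).$$

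Here λ and the complete integrals **K** and **E** are functions of t alone, and λ is nonconstant. Near a general point, this formula expresses sn through derivatives of ϑ, functions of one variable and algebraic functions. If ϑ were 1-representable, then sn would be too. ∎

## References

1. V. R. Srinivasan, *Liouvillian solutions of first order non linear differential equations*, arXiv (December 2015); J. Pure Appl. Algebra 221 (2017).
2. D. Hilbert, *Mathematical problems*, Bull. Amer. Math. Soc. 8 (1902).
3. A. N. Kolmogorov, Dokl. Akad. Nauk SSSR 114 (1957), 953–956; V. I. Arnold, ibid., 679–681.
4. A. G. Vitushkin, *On Hilbert's thirteenth problem and related questions*, Russian Math. Surveys 59 (2004), 11–25.
5. A. Ostrowski, *Über Dirichletsche Reihen und algebraische Differentialgleichungen*, Math. Z. 8 (1920).
6. V. K. Beloshapka, *Analytic complexity of functions of two variables*, Russian J. Math. Phys. 14 (2007), 243–249.
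7. M. A. Stepanova, *Analytic complexity of differential algebraic functions*, Sb. Math. 210 (2019), 1774–1787.
8. V. K. Beloshapka, *Analytic complexity of solutions of linear PDE systems with constant coefficients*, arXiv:2611.41439.
9. T. M. Sadykov, *On the analytic complexity of hypergeometric functions*, Proc. Steklov Inst. Math. 298 (2017).
10. V. A. Krasikov, *On algorithmic estimation of analytic complexity for polynomial solutions to hypergeometric systems*, arXiv:2007.09407.
11. V. K. Beloshapka, *On hypergeometric functions of two variables of complexity one*, J. Sib. Fed. Univ. Math. Phys. 17 (2024), 175–188.
12. B. Farb and J. Wolfson, *Resolvent degree, Hilbert's 13th problem and geometry*, Enseign. Math. 65 (2019).
13. J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.
14. R. Jaoui and J. Kirby, *Integration in finite terms and exponentially algebraic functions*, arXiv:2510.26248.
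15. D. Blázquez-Sanz, G. Casale, J. Freitag and J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.
16. E. R. Kolchin, *Algebraic groups and algebraic dependence*, Amer. J. Math. 90 (1968).
17. E. R. Kolchin, *Constrained extensions of differential fields*, Adv. Math. 12 (1974); T. McGrail, *The model theory of differential fields with finitely many commuting derivations*, J. Symbolic Logic 65 (2000).
18. M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
19. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
20. G. Faltings and G. Wüstholz, *Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften*, J. Reine Angew. Math. 354 (1984).
21. P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.
22. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge, 1927.
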